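\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\R{\mathbb{R}}
\def\S{\mathcal{S}}

\title{Time-frequency scattering by comparison of two Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czaja and Li proved that the Fourier scattering transform of a uniform covering frame conserves energy, is non-expansive, and is stable under translations and deformations. We give a short, self-contained proof of their theorem. Its one substantial step, the exponential decay of energy, is reduced to the fact that $e^{-\pi|x|^2/t^2}$ increases with $t$. This replaces both their covering argument and the band-limited auxiliary kernel on which their proof and Getter's recent proof depend. The same comparison yields their theorem on truncated networks and Getter's theorem on general Parseval frames. We also show that the deformation estimate requires a correction to the printed definition of an almost band-limited function.
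\end{abstract}

\maketitle

\section{Introduction}

A \emph{scattering transform}, in the sense of Mallat \cite{Mallat}, is a convolutional network with prescribed filters. Each layer convolves its inputs with the elements of a frame, records the low-pass outputs, and hands the moduli of the other outputs to the next layer. Mallat's filters were wavelets. Czaja and Li \cite{CL} used \emph{uniform covering frames}, which are modeled on Gabor systems, and called the result the \emph{Fourier scattering transform} $\S_\F$. Their main theorem \cite[Theorem 3.6]{CL} states that $\S_\F$ conserves energy, is non-expansive, and contracts small translations and diffeomorphisms.

The difficulty in this theorem is to show that no energy escapes to infinite depth. Two earlier arguments are closest to ours.

\begin{enumerate}[(a)]\itemsep+.5em
\item
Czaja and Li construct a non-negative band-limited kernel whose Fourier transform lies under that of the low-pass filter. They cover the spectrum of each filter by small cubes, modulate the kernel to each cube, and add the resulting estimates. This gives exponential decay of energy. Getter \cite{G25} extended the method to locally compact abelian groups.

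\item
Getter \cite{G26} recently proved energy conservation for every Parseval frame whose low-pass filter has non-zero integral. He also constructs a non-negative band-limited kernel. He integrates it against the autocorrelation of a layer, bounds the modulus of continuity of each layer by that of the input, and passes to a limit. In this generality the decay need not be exponential.
\end{enumerate}

We use a Gaussian as the kernel. A Gaussian is not band-limited, but widening it has two effects at once: it increases at every point, and its Fourier transform tends to zero uniformly away from the origin. A narrow Gaussian sees the whole spectrum of a demodulated filter, while a wide one sees little except the low-pass band. Comparing the two gives exponential decay through the single chain of inequalities \eqref{eq chain}.

Section \ref{section definitions} fixes the notation. Section \ref{section FST} contains the whole proof of the main result, Theorem \ref{thm1}, and uses only Plancherel's formula, the standard integral inequalities, and calculus. In Section \ref{section truncation}, we deduce the second theorem of Czaja and Li, on networks of finite width and depth. In Section \ref{section example}, an example explains how the band-limiting hypothesis must be read. In Section \ref{section discussion}, we compare the proofs and recover Getter's theorem.

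\section{Definitions}
\label{section definitions}

We write $\|\cdot\|$ for the norm of $L^2=L^2(\R^d)$, and $\|\{u_m\}\|_{L^2\ell^2}^2=\sum_m\|u_m\|^2$ for a countable family. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, and $Q_R=(-R,R)^d$. For $y\in\R^d$ and $\tau\in C^1(\R^d;\R^d)$, put
\[
T_yf(x)=f(x-y),\qquad T_\tau f(x)=f(x-\tau(x)).
\]
We set $\|\tau\|_{L^\infty}=\sup_x|\tau(x)|$, with the Euclidean norm, and $\|\nabla\tau\|_{L^\infty}=\sup_{x,i,j}|\partial_j\tau_i(x)|$. The operator norm of $\nabla\tau$ is at least as large as its entries, so our results also hold with that convention.

For $\epsilon\in[0,1)$ and $R>0$, we call $f\in L^2$ \emph{$(\epsilon,R)$ band-limited} if
\begin{equation}
\label{eq band}
\|\hat f\|_{L^2(\R^d\setminus Q_R)}\leq\epsilon\|f\|.
\end{equation}
This is the condition used in the proofs of \cite{CL}. The definition printed there is slightly different, and we show in Section \ref{section example} that the deformation estimate is false under it.

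\begin{definition}[\cite{CL}]
A family $\F=\{f_0\}\cup\{f_p\colon p\in\P\}\subseteq L^1\cap L^2$, with $\P$ countably infinite, is a \emph{uniform covering frame} if it has the following properties.
\begin{enumerate}[(a)]\itemsep+.3em
\item
The function $f_0$ is $C^1$, its Fourier transform is supported in a neighborhood of the origin, and $|\hat{f_0}(0)|=1$. The sets $\supp(\hat{f_p})$, $p\in\P$, are compact and connected.
\item
To each $R>0$ corresponds an integer $N$ such that every $\supp(\hat{f_p})$, $p\in\P$, lies in a union of $N$ cubes of side $2R$.
\item
The identity $|\hat{f_0}|^2+\sum_{p\in\P}|\hat{f_p}|^2=1$ holds on $\R^d$. By Plancherel's formula,
\begin{equation}
\label{eq frame}
\|u*f_0\|^2+\sum_{p\in\P}\|u*f_p\|^2=\|u\|^2\qquad (u\in L^2).
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
\label{remark rD}
We fix a uniform covering frame $\F$ and two numbers $r,D>0$ such that
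\begin{enumerate}[(i)]
\item $|\hat{f_0}(\xi)|\geq 1/2$ whenever $|\xi|\leq r$;
\item each $\supp(\hat{f_p})$, $p\in\P$, lies in a closed ball of radius $D$.
\end{enumerate}
The number $r$ exists because $\hat{f_0}$ is continuous. If a connected set is covered by $N$ cubes of side $2$, then its coordinate projections are intervals of length at most $2N$, so $D=N\sqrt d$ will do.
\end{remark}

Let $\P^0$ consist of the empty path $\emptyset$. The propagators are defined recursively by $U[\emptyset]f=f$ and $U[(p,q)]f=|U[p]f*f_q|$, for $p\in\P^k$ and $q\in\P$.

\begin{definition}[\cite{CL}]
The \emph{Fourier scattering transform} of $f\in L^2$ is the family
\[
\S_\F(f)=\{U[p]f*f_0\colon p\in\P^k,\ k\geq 0\}.
\]
\end{definition}

The energy that reaches layer $k$ and the energy that is recorded there are
\[
W_k(f)=\sum_{p\in\P^k}\|U[p]f\|^2,\qquad A_k(f)=\sum_{p\in\P^k}\|U[p]f*f_0\|^2.
\]

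To truncate the network, fix $C_1>0$ and sets $\P[M]\subseteq\P$, for integers $M\geq1$, such that
\begin{equation}
\label{eq tiling}
|\hat{f_0}|^2+\sum_{p\in\P[M]}|\hat{f_p}|^2=1\quad\text{on } Q_{C_1M}.
\end{equation}
For instance, $\P[M]$ may consist of all $p$ for which $\supp(\hat{f_p})$ meets $Q_{C_1M}$. The sets chosen in \cite[Proposition 2.5]{CL} also satisfy \eqref{eq tiling}, and we use nothing else about them.

\begin{definition}[\cite{CL}]
The \emph{truncated Fourier scattering transform} of width $M$ and depth $K$ is
\[
\S_\F[M,K](f)=\{U[p]f*f_0\colon p\in\P[M]^k,\ 0\leq k\leq K\}.
\]
\end{definition}

\section{Fourier scattering transform}
\label{section FST}

We begin with two consequences of the frame identity, which go back to Mallat \cite{Mallat}.

\begin{proposition}
\label{prop frame}
For $f,g\in L^2$ and $K\geq0$,
\begin{equation}
\label{eq telescope}
\sum_{k=0}^KA_k(f)+W_{K+1}(f)=\|f\|^2,
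\end{equation}
and $\|\S_\F(f)-\S_\F(g)\|_{L^2\ell^2}\leq\|f-g\|$.
\end{proposition}

\begin{proof}
Apply \eqref{eq frame} to $U[p]f$ and sum over $p\in\P^k$. This gives $A_k(f)+W_{k+1}(f)=W_k(f)$, which telescopes to \eqref{eq telescope}. Next, apply \eqref{eq frame} to $U[p]f-U[p]g$. Since $\big||z|-|w|\big|\leq|z-w|$,
\[
\|(U[p]f-U[p]g)*f_0\|^2+\sum_{q\in\P}\|U[(p,q)]f-U[(p,q)]g\|^2\leq\|U[p]f-U[p]g\|^2,
\]
and this telescopes in the same way.
\end{proof}

For $u\in L^2$ and $t>0$, define
\begin{equation}
\label{eq E}
E_t(u)=\iint e^{-\pi|x-y|^2/t^2}\,u(y)\overline{u(x)}\ dy\,dx
=t^d\int e^{-\pi t^2|\xi|^2}\,|\hat u(\xi)|^2\ d\xi.
\end{equation}
The double integral converges absolutely by Young's inequality, and the two expressions agree by Plancherel's formula. In the first expression the kernel is positive and increases with $t$, so
\begin{equation}
\label{eq compare}
E_s(g)\leq E_t(|g|)\qquad(g\in L^2,\ 0<s\leq t).
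\end{equation}
In the second, we split the integral at $|\xi|=r$ and use Remark \ref{remark rD}(i) to get
\begin{equation}
\label{eq split}
E_t(u)\leq 4t^d\|u*f_0\|^2+t^de^{-\pi t^2r^2}\|u\|^2.
\end{equation}
These two observations are all that is needed for the key estimate.

\begin{proposition}
\label{prop key}
There is a constant $B>1$, depending only on $d$, $r$, and $D$, such that
\[
\|g\|^2\leq B\,\big\||g|*f_0\big\|^2
\]
whenever $g\in L^2$ and $\hat g$ is supported in a closed ball of radius $D$.
\end{proposition}

\begin{proof}
Modulating $g$ does not change $|g|$, so we may center the ball at the origin. Put $c=e^{-\pi}D^{-d}$, and choose $t\geq1/D$ so large that $t^de^{-\pi t^2r^2}\leq c/2$. By \eqref{eq E}, \eqref{eq compare}, and \eqref{eq split}, in that order,
\begin{equation}
\label{eq chain}
c\|g\|^2\ \leq\ E_{1/D}(g)\ \leq\ E_t(|g|)\ \leq\ 4t^d\big\||g|*f_0\big\|^2+\frac c2\|g\|^2.
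\end{equation}
Take $B=8t^d/c=8e^\pi(tD)^d$.
\end{proof}

If $k\geq1$ and $p\in\P^k$, then $U[p]f=|g|$, where $g$ is a convolution with some $f_q$, $q\in\P$. By Remark \ref{remark rD}(ii), the proposition applies to $g$. Summing over $p$ gives
\begin{equation}
\label{eq layer}
W_k(f)\leq B\,A_k(f)=B\,\big(W_k(f)-W_{k+1}(f)\big)\qquad(k\geq1).
\end{equation}
With $C_0=1-1/B\in(0,1)$, this says that $W_{k+1}(f)\leq C_0W_k(f)$. We have therefore recovered the exponential decay of \cite[Proposition 3.3]{CL}:
\begin{equation}
\label{eq decay}
W_K(f)\leq C_0^{K-1}W_1(f)=C_0^{K-1}\big(\|f\|^2-\|f*f_0\|^2\big)\qquad(K\geq1).
\end{equation}

\begin{remark}
Czaja and Li note that their main theorem does not need the supports to be connected. Neither does this proof. If $\supp(\hat g)$ is covered by $N$ balls of radius $D$ with centers $a_n$, then
\[
c\|g\|^2\leq\sum_{n=1}^NE_{1/D}(e^{-2\pi ia_n\cdot x}g)\leq NE_t(|g|),
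\]
and the argument goes through with $c/N$ in place of $c$.
\end{remark}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.6]{CL}}]
\label{thm1}
The Fourier scattering transform of a uniform covering frame $\F$ has the following properties, for all $f,g\in L^2$.
\begin{enumerate}[(a)]\itemsep+.7em
\item
\underline{Energy conservation}: $\|\S_\F(f)\|_{L^2\ell^2}=\|f\|$.
\item
\underline{Non-expansiveness}: $\|\S_\F(f)-\S_\F(g)\|_{L^2\ell^2}\leq\|f-g\|$.
\item
\underline{Translation contraction}: With $C=\sqrt{1+B}$, which depends only on $\F$,
\[
\|\S_\F(T_yf)-\S_\F(f)\|_{L^2\ell^2}\leq C|y|\,\|\nabla f_0\|_{L^1}\|f\|\qquad(y\in\R^d).
\]
\item
\underline{Diffeomorphism contraction}: If $f$ is $(\epsilon,R)$ band-limited and $\tau\in C^1(\R^d;\R^d)$ satisfies $\|\nabla\tau\|_{L^\infty}\leq1/(2d)$, then
\[
\|\S_\F(T_\tau f)-\S_\F(f)\|_{L^2\ell^2}\leq 2\pi\sqrt{2d}\,\big(R\|\tau\|_{L^\infty}+\epsilon\big)\|f\|.
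\]
\end{enumerate}
\end{theorem}

\begin{proof}
\indent
\begin{enumerate}[(a)]\itemsep+.5em
\item
Let $K\to\infty$ in \eqref{eq telescope} and use \eqref{eq decay}.

\item
This is part of Proposition \ref{prop frame}.

\item
Translations commute with $U[p]$, so the coefficient of $\S_\F(T_yf)-\S_\F(f)$ at $p$ is $U[p]f*(T_yf_0-f_0)$. Integrating $\nabla f_0$ along a segment gives $\|T_yf_0-f_0\|_{L^1}\leq|y|\|\nabla f_0\|_{L^1}$. By Young's inequality,
\[
\|\S_\F(T_yf)-\S_\F(f)\|_{L^2\ell^2}^2\leq|y|^2\|\nabla f_0\|_{L^1}^2\sum_{k\geq0}W_k(f).
\]
The last sum is at most $(1+B)\|f\|^2$, by \eqref{eq layer} and \eqref{eq telescope}.

\item
By (b), it suffices to bound $\|T_\tau f-f\|$. For $\theta\in[0,1]$, the matrix $J=\theta\nabla\tau(x)$ has entries of size at most $1/(2d)$. Its operator norm is thus at most $1/2$, and $x\mapsto x-\theta\tau(x)$ is injective. Also $|\tr J^k|\leq2^{-k}$, since this trace is a sum of $d^k$ products of $k$ entries. Hence
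\[
\det(I-J)=\exp\Big(-\sum_{k\geq1}\frac{\tr J^k}{k}\Big)\geq\frac12,
\]
and a change of variables gives $\|T_{\theta\tau}v\|\leq\sqrt2\,\|v\|$ for all $v\in L^2$.

Let $\hat h$ equal $\hat f$ on $Q_R$ and vanish elsewhere. Then $h$ is smooth, $\|f-h\|\leq\epsilon\|f\|$, and $\|\nabla h\|\leq2\pi\sqrt d\,R\|f\|$. Moreover,
\[
T_\tau h-h=-\int_0^1\tau\cdot T_{\theta\tau}(\nabla h)\ d\theta,
\]
so Minkowski's inequality gives $\|T_\tau h-h\|\leq\sqrt2\,\|\tau\|_{L^\infty}\|\nabla h\|$. Therefore
\begin{align*}
\|T_\tau f-f\|
&\leq\|T_\tau h-h\|+\|T_\tau(f-h)\|+\|f-h\|\\
&\leq\big(2\pi\sqrt{2d}\,R\|\tau\|_{L^\infty}+(\sqrt2+1)\epsilon\big)\|f\|.\qedhere
\end{align*}
\end{enumerate}
\end{proof}

\section{Truncated Fourier scattering transform}
\label{section truncation}

To control the width of the network, we must show that the modulus creates little energy at high frequencies. For this we use \eqref{eq compare} with two Gaussians of the same width. Put
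\[
H_s(u)=\|u\|^2-s^{-d}E_s(u)=\int\big(1-e^{-\pi s^2|\xi|^2}\big)|\hat u(\xi)|^2\ d\xi.
\]
Then \eqref{eq compare} with $t=s$ reads
\begin{equation}
\label{eq H}
H_s(|g|)\leq H_s(g).
\end{equation}

\begin{proposition}
\label{prop path}
Let $C_M=\max\{1/B,\ 1-D^2/(C_1M)^2\}$, so that $0<C_M<1$ and $C_M\to1$ as $M\to\infty$. For $f\in L^2$, $k\geq1$, and $p\in\P^k$,
\[
\|U[p]f*f_0\|^2+\sum_{q\in\P[M]}\|U[p]f*f_q\|^2\geq C_M\|U[p]f\|^2.
\]
\end{proposition}

\begin{proof}
The bound with $1/B$ follows from Proposition \ref{prop key}. For the other bound, let $L=C_1M$ and $u=U[p]f$. After a modulation, $u=|g|$ with $\hat g$ supported in $\{|\xi|\leq D\}$. By \eqref{eq H},
\[
\big(1-e^{-\pi s^2L^2}\big)\int_{|\xi|\geq L}|\hat u|^2\ d\xi\leq H_s(u)\leq H_s(g)\leq\big(1-e^{-\pi s^2D^2}\big)\|u\|^2.
\]
Dividing by $s^2$ and letting $s\to0$, we find that $\int_{|\xi|<L}|\hat u|^2\,d\xi\geq(1-D^2/L^2)\|u\|^2$. Now use \eqref{eq tiling}.
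\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{CL}}]
\label{thm2}
Let $\F$ be a uniform covering frame, $M,K\geq1$, and $f\in L^2$.
\begin{enumerate}[(a)]\itemsep+.7em
\item
\underline{Upper bound and stability}: We have $\|\S_\F[M,K](f)\|_{L^2\ell^2}\leq\|f\|$, and parts (b)--(d) of Theorem \ref{thm1} hold for $\S_\F[M,K]$ with the same constants.
\item
\underline{Lower bound}: If $f$ is $(\epsilon,R)$ band-limited and $C_1M\geq R$, then
\[
\|\S_\F[M,K](f)\|_{L^2\ell^2}^2\geq\big(C_M^K(1-\epsilon^2)-C_0^K\big)\|f\|^2.
\]
The factor on the right is positive if first $K$ and then $M$ are taken large enough.
\end{enumerate}
\end{theorem}

\begin{proof}
\indent
\begin{enumerate}[(a)]\itemsep+.5em
\item
Truncation only deletes coefficients, so this follows from Theorem \ref{thm1}.
\item
Let $w_k$ and $a_k$ be the sums defining $W_k(f)$ and $A_k(f)$, restricted to $\P[M]^k$, and put $z_k=a_0+\dots+a_k+w_{k+1}$. By \eqref{eq band} and \eqref{eq tiling}, $z_0\geq(1-\epsilon^2)\|f\|^2$. For $k\geq1$, Proposition \ref{prop path} gives $a_k+w_{k+1}\geq C_Mw_k$, and hence $z_k\geq C_Mz_{k-1}$. Thus
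\[
\|\S_\F[M,K](f)\|_{L^2\ell^2}^2=z_K-w_{K+1}\geq C_M^K(1-\epsilon^2)\|f\|^2-W_{K+1}(f),
\]
and \eqref{eq decay} bounds the last term by $C_0^K\|f\|^2$.\qedhere
\end{enumerate}
\end{proof}

\section{An example on almost band-limited functions}
\label{section example}

The arXiv version of \cite{CL} defines $(\epsilon,R)$ band-limited functions by the condition
\begin{equation}
\label{eq printed}
\|\hat f\|_{L^2(Q_R)}\geq(1-\epsilon)\|f\|.
\end{equation}
This is equivalent to \eqref{eq band} with $\sqrt{2\epsilon-\epsilon^2}$ in place of $\epsilon$. Under \eqref{eq printed}, Theorems \ref{thm1} and \ref{thm2} therefore hold after that substitution. The square root in the deformation estimate cannot be avoided.

\begin{proposition}
Let $\F$ be a uniform covering frame, $R>0$, and $0<\epsilon\leq1/4$. There are non-zero $f\in L^2$ satisfying \eqref{eq printed} and smooth $\tau$, with $\|\nabla\tau\|_{L^\infty}\leq1/(2d)$ and $\|\tau\|_{L^\infty}$ arbitrarily small, such that
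\[
\|\S_\F(T_\tau f)-\S_\F(f)\|_{L^2\ell^2}\geq\frac{\sqrt\epsilon}{4d+2}\,\|f\|.
\]
\end{proposition}

\begin{proof}
Choose a real Schwartz function $h$ with $\|h\|=1$ and $\supp(\hat h)\subseteq Q_R$. Let $\delta=2\sqrt\epsilon\leq1$, $b=1/(2d+1)$, and $n\geq2R$. Define
\[
f(x)=h(x)\big(1+\delta\cos2\pi nx_1\big),\qquad
\Psi(x)=x+\frac{b\sin2\pi nx_1}{2\pi n}\,e_1,\qquad
\tau(x)=x-\Psi^{-1}(x).
\]
Then $\|\tau\|_{L^\infty}\leq b/(2\pi n)$, which is small for large $n$, and $\|\nabla\tau\|_{L^\infty}\leq b/(1-b)=1/(2d)$. The spectrum of $h^2$ lies in $Q_{2R}$, so $\int h^2\cos(2\pi knx_1)\,dx=0$ for all integers $k\geq1$. It follows that
\[
\|f\|^2=1+\frac{\delta^2}2,\qquad
\|T_\tau f\|^2=\int f^2\,(1+b\cos2\pi nx_1)\ dx=\|f\|^2+b\delta.
\]
Since $\hat f=\hat h$ on $Q_R$ and $\|f\|\leq1+\epsilon$, condition \eqref{eq printed} holds. Both $\|f\|^2$ and $\|T_\tau f\|^2$ are at most $2$, so Theorem \ref{thm1}(a) gives
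\[
\|\S_\F(T_\tau f)-\S_\F(f)\|_{L^2\ell^2}\geq\|T_\tau f\|-\|f\|=\frac{b\delta}{\|T_\tau f\|+\|f\|}\geq\frac{b\delta}4\|f\|.\qedhere
\]
\end{proof}

\section{Discussion}
\label{section discussion}

We close by saying which parts of the argument are inherited and what has been removed.

\begin{enumerate}[(a)]\itemsep+.5em

\item
\underline{Energy decay}. Comparing a function with its modulus through a positive kernel is Mallat's idea \cite{Mallat}. The inequality of Proposition \ref{prop key}, and its use to obtain \eqref{eq decay}, are due to Czaja and Li. Quadratic forms with positive kernels appear in Getter's proof \cite[Lemma 2.1]{G26}, and the underlying positivity principle goes back to Wiener; see \cite{Shapiro}. Gaussian weights appear in Waldspurger's estimates for one-dimensional wavelet scattering \cite{Wald}. For decay estimates with other classes of filters, see \cite{WGB,FG}.

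Our contribution is the proof of Proposition \ref{prop key}, which compares two widths and absorbs the tail of the wider Gaussian. The proofs in \cite{CL,G25,G26} arrange for the kernel to have no tail in frequency. Such a kernel must be constructed, and its scale is tied to the low-pass band. A further argument is then needed to reach the other frequencies: a covering in \cite{CL,G25}, and a modulus of continuity estimate in \cite{G26}. In \eqref{eq chain}, the change of width does the work of both steps.

There is a small cost in the constant. For $D\geq r$, we may take $tD$ to be a dimensional constant times $(D/r)\sqrt{\log(2D/r)}$, so that $B\leq C_d(D/r)^d\log^{d/2}(2D/r)$. The covering argument avoids the logarithm.

\item
\underline{Generality}. Getter's theorem \cite[Theorem 1.4]{G26} gives energy conservation for any countable family in $L^1\cap L^2$ that satisfies \eqref{eq frame} and $\hat{f_0}(0)\neq0$. It also follows from our two observations. Choose $m,r>0$ with $|\hat{f_0}(\xi)|\geq m$ for $|\xi|\leq r$, so that \eqref{eq split} holds with $m^{-2}$ in place of $4$. The frame identity and \eqref{eq H} give $\sum_{q\in\P}H_s(|u*f_q|)\leq H_s(u)$, and so $\sum_{p\in\P^K}H_s(U[p]f)\leq H_s(f)$. For $K\geq1$ the functions $U[p]f$ are non-negative. Hence, for $t\geq s$, \eqref{eq compare} and \eqref{eq split} yield
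\[
W_K(f)\leq H_s(f)+(t/s)^d\big(m^{-2}A_K(f)+e^{-\pi t^2r^2}\|f\|^2\big).
\]
By \eqref{eq telescope}, $A_K(f)\to0$, and by dominated convergence, $H_s(f)\to0$ as $s\to0$. Letting $K\to\infty$, then $t\to\infty$, and then $s\to0$, we get $W_K(f)\to0$. The monotonicity of $H_s$ along the layers is a Gaussian average of Getter's estimate for translations.

\item
\underline{Translations}. Our deduction of Theorem \ref{thm1}(c) from the energy estimate is that of \cite{CL}. When $\hat{f_0}$ has compact support, Czaja, Kolstoe, and Koralov \cite{CKK} obtain a translation bound directly from Plancherel's formula, with the radius of that support in place of $\|\nabla f_0\|_{L^1}$.

\item
\underline{Diffeomorphisms}. The reduction to $\|T_\tau f-f\|$ is due to Wiatowski and B\"olcskei \cite{WB}. They, and Czaja and Li, continue with a smooth cutoff and Schur's test. We use instead the standard estimate for Sobolev functions; compare \cite{KGMB}. The determinant bound is Ostrowski's; see \cite{BOS}. Our constant is universal in the same sense as that of \cite{CL}: both depend only on the dimension.

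\item
\underline{Finite networks}. The proof of Theorem \ref{thm2} follows the outline in \cite{CL}, with \eqref{eq H} replacing the auxiliary kernel. It gives $1-C_M=O(M^{-2})$, where the triangular kernel used there gives $O(M^{-1})$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BOS}
R.~P. Brent, J.~H. Osborn, and W.~D. Smith, \emph{Note on best possible bounds for determinants of matrices close to the identity matrix}, Linear Algebra Appl. \textbf{466} (2015), 21--26.

\bibitem{CKK}
W.~Czaja, B.~Kolstoe, and D.~Koralov, \emph{Translation-invariant behavior of general scattering transforms}, arXiv:2410.21030.

\bibitem{CL}
W.~Czaja and W.~Li, \emph{Analysis of time-frequency scattering transforms}, Appl. Comput. Harmon. Anal. \textbf{47} (2019), 149--171. We follow the text and numbering of arXiv:1606.08677.

\bibitem{FG}
H.~F\"uhr and M.~Getter, \emph{Energy propagation in scattering convolution networks can be arbitrarily slow}, Appl. Comput. Harmon. Anal. (2025), 101790; arXiv:2406.05121.

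\bibitem{G25}
M.~Getter, \emph{Digital implementations of deep feature extractors are intrinsically informative}, Proc. SampTA 2025; arXiv:2502.15004.

\bibitem{G26}
M.~Getter, \emph{Universal admissibility for scattering transforms}, arXiv:2608.18064.

\bibitem{KGMB}
M.~Koller, J.~Gro{\ss}mann, U.~M\"onich, and H.~Boche, \emph{Deformation stability of deep convolutional neural networks on Sobolev spaces}, Proc. IEEE ICASSP 2018.

\bibitem{Mallat}
S.~Mallat, \emph{Group invariant scattering}, Comm. Pure Appl. Math. \textbf{65} (2012), 1331--1398.

\bibitem{Shapiro}
H.~S. Shapiro, \emph{Majorant problems for Fourier coefficients}, Quart. J. Math. Oxford (2) \textbf{26} (1975), 9--18.

\bibitem{Wald}
I.~Waldspurger, \emph{Exponential decay of scattering coefficients}, Proc. SampTA 2017.

\bibitem{WB}
T.~Wiatowski and H.~B\"olcskei, \emph{A mathematical theory of deep convolutional neural networks for feature extraction}, IEEE Trans. Inform. Theory \textbf{64} (2018), 1845--1866.

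\bibitem{WGB}
T.~Wiatowski, P.~Grohs, and H.~B\"olcskei, \emph{Energy propagation in deep convolutional neural networks}, IEEE Trans. Inform. Theory \textbf{64} (2018), 4819--4842.

\end{thebibliography}

\end{document}
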